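\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Pn}{\mathcal{P}([n])}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\crit}{\omega_{\mathrm{crit}}}

\title{The Erd\H{o}s--Rothschild problem in the boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $r,k\ge2$ and $n\ge Cr^2k^2$, we determine exactly which families of subsets of $[n]$ have the most $r$-colourings without a monochromatic chain of $k$ sets.
\end{abstract}

\maketitle

\section{Introduction}

Templates are a standard device for counting colourings with forbidden patterns. A template gives each point a list of colours so that every choice from the lists is legal, and one hopes that the best template predicts the number of legal colourings. Falgas-Ravry, O'Connell, Str\"omberg and Uzzell \cite{FOSU} justified this for many dense problems using hypergraph containers. Spink and Tiba \cite{ST}, building on Collares and Morris \cite{CM}, did so for a sparse problem, that of counting coloured subsets of $\Pn$ with forbidden coloured chains. Their key observation is that averaging over maximal chains turns any template into one which is constant on layers and no worse. The exponent is therefore given by a finite optimization on a single chain.

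We apply this idea to a problem in which the family being coloured is itself the unknown. In 1974 Erd\H{o}s and Rothschild \cite{Erdos} asked which graph on $n$ vertices has the most edge-colourings without a monochromatic clique of a given size. Alon, Balogh, Keevash and Sudakov \cite{ABKS} showed that for two or three colours and large $n$ the answer is the Tur\'an graph, and that for more colours it is not. Several further cases are known, see \cite{PSY,PS}.

Das, Glebov, Sudakov and Tran \cite{DGST} posed the corresponding problem for the boolean lattice. An \emph{$(r,k)$-colouring} of $\F\subseteq\Pn$ is a map $\F\to[r]$ with no monochromatic chain $x_1\subsetneq\dots\subsetneq x_k$. Let $c_{r,k}(\F)$ be the number of such maps.

\begin{quest}\label{Q1}
How large is $f(r,k;n)=\max_{\F\subseteq\Pn}c_{r,k}(\F)$?
\end{quest}

\begin{quest}\label{Q2}
Which families attain this maximum?
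\end{quest}

We answer both questions for every $r$ and $k$, once $n$ is large. Throughout, $N_1\ge N_2\ge\dots\ge N_{n+1}$ are the binomial coefficients $\binom ni$ in non-increasing order, $N=N_1$, and logarithms are natural.

\begin{exmp}\label{ex}
The difficulties are already visible for $k=2$.
\begin{itemize}
\item Let $r=6$. A largest antichain has $6^N$ colourings. Two middle layers do much better, since giving three colours to each produces $3^{N_1+N_2}=9^{(1+o(1))N}$ colourings.
\item Let $r=7$. We can give $4$ and $3$ colours to two middle layers, or $3$, $2$ and $2$ colours to three middle layers. Both choices produce $12^{(1+o(1))N}$ colourings, and the logarithms of the two counts differ by only $\Theta(N/n)$.
\item Let $r=4$. One middle layer has $4^N$ colourings, and giving two colours to each of two middle layers produces $2^{N_1+N_2}$. The first number is larger when $n$ is even, and the two are equal when $n$ is odd.
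\end{itemize}
\end{exmp}

Thus an estimate up to a factor $1+o(1)$ in the exponent, which is what the containers of \cite{ST} provide, cannot answer Question~\ref{Q2}. We need more precision, and we also need to rule out families that differ from the best one in just a few sets.

\subsection{Preliminary definitions and main results}

Write $L_i$ for the layer of sets of size $i$, and $L_I=\bigcup_{i\in I}L_i$. We call $L_I$ a \emph{union of $\ell$ middle layers} if $|I|=\ell$ and $|L_I|=N_1+\dots+N_\ell$. For $1\le\ell\le n$ there is one such family if $n-\ell$ is odd. If $n-\ell$ is even there are two, and they are exchanged by taking complements. We always write
\[
s=r(k-1).
\]
To our knowledge, the best previous results on Questions~\ref{Q1} and~\ref{Q2} are the following.

\begin{thm}[\cite{DGST}]\label{known}
Fix $r,k\ge2$ and let $n\to\infty$.
\begin{enumerate}
\item If $r=2$, or if $(r,k)=(3,2)$, then for large $n$ the maximum $f(r,k;n)$ is attained by a union of $k-1$ middle layers.
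\item If $r\ge3$ and $3$ divides $s$, then $f(r,k;n)=3^{(s/3+o(1))N}$.
\end{enumerate}
\end{thm}

This leaves the extremal families undetermined for all $r\ge4$, and for $r=3$ when $k\ge3$. If $r\ge4$ and $3\nmid s$, it does not give the leading term of $\log f(r,k;n)$ either. We do not use Theorem~\ref{known} below.

\begin{defn}\label{critdef}
The \emph{critical sequence} $(a_1,\dots,a_\ell)$ is the sequence with sum $s$ of the form
\[
\begin{array}{ll}
(2,\dots,2)&\text{if }r=2,\\
(3,\dots,3)&\text{if }r\ge3\text{ and }s\equiv0\pmod3,\\
(4,3,\dots,3)&\text{if }r\ge3\text{ and }s\equiv1\pmod3,\\
(3,\dots,3,2)&\text{if }r\ge3\text{ and }s\equiv2\pmod3,
\end{array}
\]
with one exception: if $(r,k)=(4,2)$ and $n$ is odd, it is $(2,2)$. We put
\[
\crit=\sum_{j=1}^{\ell}N_j\log a_j.
\]
\end{defn}

So $\ell=k-1$ if $r=2$, and $\ell=\lfloor(s+1)/3\rfloor$ if $r\ge3$, apart from the exception. Our main theorem answers Question~\ref{Q2}.

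\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $r,k\ge2$ and $n\ge Cs^2$. Then $c_{r,k}(\F)=f(r,k;n)$ if and only if $\F$ is a union of $\ell$ middle layers.
\end{thm}

For $r\in\{2,3\}$ we have $\ell=k-1$, and every colouring of $k-1$ layers is allowed. Hence $f(r,k;n)=r^{N_1+\dots+N_{k-1}}$ in the range of Theorem~\ref{main}. For $r\ge4$ we have no closed formula, but the next theorem gives every term in the expansion of $N^{-1}\log f(r,k;n)$ in powers of $1/n$.

\begin{thm}\label{value}
For fixed $r,k\ge2$ and $n\to\infty$,
\[
\crit\le\log f(r,k;n)\le\crit+O\big(e^{-\sqrt n/24}N\big).
\]
In particular, $f(r,k;n)=(a_1\cdots a_\ell)^{(1+O(1/n))N}$.
\end{thm}

The first step of the proof works for every $n$ and in the full generality of \cite{ST}. Let $\G$ be any collection of nonempty finite sequences of colours from $[r]$. Let $c_\G(\F)$ count the maps $\F\to[r]$ under which no chain of $\F$, read from bottom to top, has its sequence of colours in $\G$. Unlike in \cite{ST}, every member of $\F$ must receive a colour. Call $\F$ \emph{extremal} if it maximizes $c_\G$ among subsets of $\Pn$.

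\begin{thm}\label{layers}
Let $n$ and $\G$ be arbitrary, let $\F$ be extremal, and let $\mathcal C$ be a maximal chain of $\Pn$. If $I=\{|x|:x\in\F\cap\mathcal C\}$, then $L_I$ is also extremal. In particular, some union of layers is extremal.
\end{thm}

\section{Strategy and auxiliary results}

We use the reduction to a single chain from \cite{ST} twice. Theorem~\ref{layers} is an exact form of it, which applies to the number of colourings rather than to the weight of a template. It leaves us with unions of layers. From a random colouring of such a union we then read off a template along one chain, and we bound the entropy of the colouring by the expected weight of that template. The error is much smaller than $N/n$, so it remains to solve an optimization problem on a chain to within a constant multiple of $N/n$.

We record a template on a chain by the sizes of its lists. It will be useful that each additional colour raises the weight by a definite amount, so we modify the logarithm slightly.

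\begin{defn}
Let $\rho=\min(r,4)$, and set
\[
g(0)=0,\qquad g(a)=\log a\ \ (1\le a\le\rho),\qquad g(a)=\log\rho+\frac{a-\rho}{4}\ \ (a\ge\rho).
\]
A \emph{profile} is a vector $b=(b_0,\dots,b_n)$ of non-negative integers with sum at most $s$. Its \emph{support} is $\{i:b_i>0\}$, and its \emph{weight} is
\[
\omega(b)=\sum_{i=0}^n\binom ni g(b_i).
\]
For $|I|\le s$, let $\omega(I)$ be the largest weight of a profile whose support is exactly $I$.
\end{defn}

Since $\log(4/3)>1/4$ and the logarithm is concave, for all integers $a\ge1$ we have
\begin{equation}\label{gprops}
g(a)\ge\log\min(a,r)\qquad\text{and}\qquad g(a+1)-g(a)\ge\tfrac14.
\end{equation}
In the rest of this section $n\ge Cs^2$, where $C$ is a sufficiently large absolute constant.

\subsection{Proof of the lower bound of Theorem~\ref{value}}

We first build a template from the critical sequence, and then show that no profile does better.

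\begin{prop}\label{lower}
We have $\log f(r,k;n)\ge\crit$.
\end{prop}

\begin{proof}
Write down $1,2,\dots,r$ a total of $k-1$ times, and cut the result into consecutive blocks of lengths $a_1,\dots,a_\ell$. We have $a_j\le r$ for every $j$, because $r\ge3$ and $s\equiv1\pmod3$ force $r\ge4$. So no block repeats a colour, and each colour lies in exactly $k-1$ blocks.

Take $\ell$ middle layers, and use the $j$th block as the list of every set in the $j$th largest of them. A chain meets each layer at most once, so every choice from the lists is an $(r,k)$-colouring. There are $\prod_ja_j^{N_j}=e^{\crit}$ choices.
\end{proof}

\begin{prop}\label{opt}
The largest weight of a profile is $\crit$. If a profile with support $I$ has weight greater than $\crit-N/(8n)$, then either $L_I$ is a union of $\ell$ middle layers, or $(r,k)=(4,2)$, $n$ is odd and $L_I$ is a single middle layer.
\end{prop}

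\begin{proof}
Call a profile $b$ \emph{stable} if no profile has weight at least $\omega(b)+N/(8n)$. We show that every stable profile has weight $\crit$ and support as described. This suffices: a profile of maximum weight is stable, so the maximum is $\crit$, and then every profile of weight greater than $\crit-N/(8n)$ is stable.

Call a layer \emph{large} if its size is at least $N_{s+1}$. For $n/2\le i<n$ we have
\[
\binom n{i+1}\Big/\binom ni=1-\frac{2i+1-n}{i+1}.
\]
This gives $N_{s+1}\ge(1-s(4s+2)/n)N\ge0.99N$. The ratio is also at most $1-1/n$, so
\begin{equation}\label{gap}
|L_j|-|L_i|\ge\frac N{2n}\qquad\text{whenever $L_j$ is large and }|L_j|>|L_i|.
\end{equation}

Let $b$ be stable. Its support has size at most $s$, so some large layer has entry $0$. Suppose that $L_j$ is large, $|L_j|>|L_i|$ and $b_i>\max(b_j,1)$. By \eqref{gprops} and \eqref{gap}, exchanging $b_i$ and $b_j$ gains at least $N/(8n)$, so this does not happen. In particular, every entry $b_i\ge2$ lies on a large layer.

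There is such an entry, since otherwise $\omega(b)=0$ while the weight $N\log2$ is attainable. Increasing it by one gains at least $0.99N/4$. We could do this if the sum of $b$ were less than $s$, or if some entry were $1$, since lowering a $1$ to a $0$ costs nothing. So the nonzero entries are at least $2$ and have sum $s$. By the previous paragraph they occupy the largest layers, in non-increasing order.

Now consider the following changes to a few entries, where an initial $0$ always refers to a large layer. The third column is a lower bound for the gain from the entries which increase, and the fourth is an upper bound for the loss from those which decrease, both in units of $N$.
\[
\begin{array}{llll}
\text{change}&\text{condition}&\text{gain}&\text{loss}\\ \hline
(a,0)\to(a-2,2)&a\ge\max(4,\rho+1)&0.99\log2>0.68&\frac14+\log\frac32<0.66\\[2pt]
(3,3,0)\to(2,2,2)&r=2&0.99\log2>0.68&\frac12\\[2pt]
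(2,2,2)\to(3,3,0)&r\ge3&1.98\log\frac32>0.80&\log2<0.70\\[2pt]
(4,2)\to(3,3)&r\ge4&0.99\log\frac32>0.40&\log\frac43<0.29\\[2pt]
(4,4,0)\to(3,3,2)&r\ge4&0.99\log2>0.68&2\log\frac43<0.58
\end{array}
\]
Each change has a net gain of at least $N/50>N/(8n)$, so none of them can be applied to $b$.

If $r=2$, it follows that the nonzero entries are $2$s and at most one $3$. As $s$ is even, they are all $2$s, as required.

If $r\ge3$, then the nonzero entries other than $3$ form one of the multisets $\emptyset$, $\{2\}$, $\{2,2\}$, $\{4\}$, and the last occurs only when $r\ge4$. This gives the critical sequence unless $s=3m+1$. In that case $r\ge4$, and the candidates are $(4,3,\dots,3)$ on $m$ layers and $(3,\dots,3,2,2)$ on $m+1$ layers. The weight of the first minus the weight of the second is
\[
(N_1-N_m)\log\tfrac43+(N_m-N_{m+1})\log2\ge\tfrac14(N_1-N_{m+1}).
\]
By \eqref{gap}, the second candidate can be stable only if $N_1=N_{m+1}$. This means that $m=1$ and $n$ is odd, so $(r,k)=(4,2)$. Both candidates then have weight $N\log4=\crit$, and they give the two kinds of support in the statement.
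\end{proof}

\subsection{Proof of Theorems~\ref{main} and~\ref{value} assuming the folding and entropy results}

We prove Theorem~\ref{layers} in Section~\ref{sec:fold}, and the following lemma in Section~\ref{sec:entropy}.

\begin{lem}\label{entropy}
Let $r,k\ge2$, let $t$ be an integer with $2\le t\le n/3$, and suppose that $c_{r,k}(L_I)>0$. Then $|I|\le s$ and
\[
\log c_{r,k}(L_I)\le\omega(I)+\eta(t)N,
\]
where
\[
\eta(t)=s^2\Big(\frac{3t}n\Big)^t+se^{s-n/(24t)}+2s(n+1)e^{-n/18}.
\]
\end{lem}

We apply Theorem~\ref{layers} with $\G$ consisting of the $r$ constant sequences of length $k$, so that $c_\G=c_{r,k}$.

\begin{proof}[Proof of Theorem~\ref{value}]
The lower bound is Proposition~\ref{lower}. By Theorem~\ref{layers}, $f(r,k;n)=c_{r,k}(L_I)$ for some $I$. By Lemma~\ref{entropy} and Proposition~\ref{opt},
\[
\log f(r,k;n)\le\crit+\eta(\lfloor\sqrt n\rfloor)N,
\]
and $\eta(\lfloor\sqrt n\rfloor)=O(e^{-\sqrt n/24})$ for fixed $s$. The last assertion holds because $N_j=(1-O(1/n))N$ for $j\le\ell$.
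\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $n\ge Cs^2$ and $C$ is large,
\[
\eta(2)\le\frac{36}{Cn}+\sqrt n\,e^{\sqrt n-n/48}+2\sqrt n\,(n+1)e^{-n/18}<\frac1{8n}.
\]
Let $\F$ be extremal. For a maximal chain $\mathcal C$, put $I(\mathcal C)=\{|x|:x\in\F\cap\mathcal C\}$. By Theorem~\ref{layers}, $L_{I(\mathcal C)}$ is extremal. So Proposition~\ref{lower} and Lemma~\ref{entropy} give
\[
\omega(I(\mathcal C))\ge\log f(r,k;n)-\eta(2)N>\crit-\frac N{8n},
\]
and Proposition~\ref{opt} applies to $I(\mathcal C)$.

If $(r,k)=(4,2)$ and $n$ is odd, a single middle layer is not extremal. It has $4^N$ colourings, whereas the two middle layers have at least $2\cdot4^N$: we may colour either of them from $\{1,2\}$ and the other from $\{3,4\}$. Hence, in all cases, $L_{I(\mathcal C)}$ is a union of $\ell$ middle layers.

It remains to show that $I(\mathcal C)$ does not depend on $\mathcal C$. This is clear if $n-\ell$ is odd. Otherwise put $u=(n-\ell)/2$, so that $I(\mathcal C)$ is $\{u,\dots,u+\ell-1\}$ or $\{u+1,\dots,u+\ell\}$. Whenever $x\subset y$ with $|x|=u$ and $|y|=u+\ell$, exactly one of $x$ and $y$ then belongs to $\F$. Two $u$-sets which share $u-1$ elements lie in a common $(u+\ell)$-set, so both or neither belong to $\F$. Any two $u$-sets are linked by a sequence of such pairs, so $\F$ contains all or none of $L_u$. This determines $I(\mathcal C)$.

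Every set lies on a maximal chain, so $\F$ is a union of $\ell$ middle layers. Conversely, an extremal family exists, and taking complements preserves $c_{r,k}$. So every union of $\ell$ middle layers is extremal.
\end{proof}

\section{Folding}\label{sec:fold}

In this section we prove Theorem~\ref{layers}. A transposition of the ground set acts on $\Pn$ as a reflection, and no chain has sets on both sides of its mirror. This lets us use the Cauchy--Schwarz argument known in statistical mechanics as reflection positivity \cite{FILS}. The idea of spreading one chamber of a reflection group over the whole structure by repeated folds appears in the work of Conlon and Lee \cite{CL} on graph norms. For us it plays the part that Zykov symmetrization plays for graphs in \cite{PSY}.

\begin{defn}
For distinct $i,j\in[n]$, define $\varphi_{ij}:\Pn\to\Pn$ by
\[
\varphi_{ij}(x)=\begin{cases}(x\setminus\{j\})\cup\{i\}&\text{if }j\in x\text{ and }i\notin x,\\ x&\text{otherwise.}\end{cases}
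\]
\end{defn}

\begin{lem}\label{fold}
For every $\F\subseteq\Pn$ we have
\[
c_\G(\F)^2\le c_\G\big(\varphi_{ij}^{-1}(\F)\big)\,c_\G\big(\varphi_{ji}^{-1}(\F)\big).
\]
Consequently, if $\F$ is extremal then so is $\varphi_{ij}^{-1}(\F)$.
\end{lem}

\begin{proof}
Let $U$ consist of the sets containing $i$ but not $j$, let $V$ consist of those containing $j$ but not $i$, and let $M$ consist of the rest. No member of $U$ is comparable with a member of $V$. So a colouring of any family avoids $\G$ if and only if its restrictions to $M\cup U$ and to $M\cup V$ both do.

For $\chi:\F\cap M\to[r]$, let $u(\chi)$ be the number of extensions of $\chi$ to $\F\cap(M\cup U)$ which avoid $\G$. Define $v(\chi)$ in the same way using $V$. Then
\[
c_\G(\F)=\sum_\chi u(\chi)v(\chi).
\]
The transposition $\sigma=(i\ j)$ fixes every member of $M$ and is an order isomorphism from $M\cup U$ to $M\cup V$. Since
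\[
\varphi_{ij}^{-1}(\F)=(\F\cap M)\cup(\F\cap U)\cup\sigma(\F\cap U),
\]
we get $c_\G(\varphi_{ij}^{-1}(\F))=\sum_\chi u(\chi)^2$. Likewise $c_\G(\varphi_{ji}^{-1}(\F))=\sum_\chi v(\chi)^2$, and the inequality is Cauchy--Schwarz.

If $\F$ is extremal, then $c_\G(\F)\ge c_\G(\emptyset)=1$ and neither factor on the right exceeds $c_\G(\F)$. So both factors equal $c_\G(\F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{layers}]
After relabelling the ground set, $\mathcal C$ is the chain of initial segments $[0]\subset[1]\subset\dots\subset[n]$, where $[0]=\emptyset$. Let
\[
\psi=\varphi_{n-1,n}\circ\dots\circ\varphi_{2,3}\circ\varphi_{1,2}.
\]
This map preserves sizes and fixes initial segments. Any other set $x$ has $i\notin x$ and $i+1\in x$ for some $i$, so at least one factor of $\psi$ moves it. Each move lowers the sum of the elements by one. Hence the $n^2$-fold iterate $\Psi$ of $\psi$ satisfies $\Psi(x)=[\,|x|\,]$ for all $x$, and so $\Psi^{-1}(\F)=L_I$.

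But $\Psi^{-1}(\F)$ is obtained from $\F$ by repeatedly taking preimages under maps $\varphi_{i,i+1}$. By Lemma~\ref{fold}, each step preserves extremality.
\end{proof}

\section{Entropy}\label{sec:entropy}

In this section we prove Lemma~\ref{entropy}. The method comes from Kahn's work on antichains and on graph homomorphisms \cite{Kahn1,Kahn2}, which also played the entropy of a local description against the loss incurred when neighbouring descriptions disagree. Related arguments for colourings of tori and of two middle layers appear in \cite{EG,LMP}. Applying Shearer's inequality to the sets just below a given set would leave an error of order $N/n$, which is too large by Example~\ref{ex}. We use larger blocks instead.

Write $H$ for Shannon entropy. Besides the chain rule and subadditivity, we use three standard facts.
\begin{itemize}
\item If $Y$ always lies in a set $S(Z)$ determined by $Z$, then $H(Y\mid Z)\le\E\log|S(Z)|$.
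\item (Shearer's inequality \cite{CGFS}.) If $(Y_v)_{v\in V}$ are random variables and every $v\in V$ lies in exactly $m$ of the sets $A_1,\dots,A_p\subseteq V$, then
\[
mH\big((Y_v)_{v\in V}\mid Z\big)\le\sum_{j=1}^pH\big((Y_v)_{v\in A_j}\mid Z\big).
\]
\item (Fano's inequality.) If $Y$ and $Y'$ take values in a set of size $2^s$ and $\mathbb P(Y\ne Y')=\varepsilon$, then $H(Y'\mid Y)\le\varepsilon(\log(1/\varepsilon)+1+s)$. The right side is read as $0$ when $\varepsilon=0$.
\end{itemize}

Let $X$ be a uniformly random $(r,k)$-colouring of $L_I$. Its distribution is invariant under permutations of $[n]$. Let $X_i$ be its restriction to $L_i$, and $X_{<i}$ its restriction to the sets of size less than $i$.

\begin{defn}
For any $y\subseteq[n]$, the \emph{palette} $B(y)$ is the set of pairs $(\gamma,j)\in[r]\times[k-1]$ such that $L_I$ has a chain of $j$ proper subsets of $y$, all of colour $\gamma$. The \emph{label} of $x\in L_I$ is the pair $(X(x),j)$, where $j\le k-1$ is the largest length of a monochromatic chain in $L_I$ with top element $x$.
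\end{defn}

Palettes are subsets of a fixed set of size $s$. The following properties are immediate from the definition.
\begin{enumerate}
\item[(P1)] If $x\subseteq y$, then $B(x)\subseteq B(y)$.
\item[(P2)] The label of $x\in L_I$ is not in $B(x)$, but it is in $B(y)$ for every $y\supsetneq x$.
\item[(P3)] If $|x|=i$, then $B(x)$ is determined by $X_{<i}$.
\end{enumerate}

Fix a maximal chain $x_0\subset x_1\subset\dots\subset x_n$, and define a random vector $b$ as follows. For $i\in I$ with $i<n$, put
\[
b_i=|B(x_{i+1})\setminus B(x_i)|.
\]
Put $b_n=1$ if $n\in I$, and $b_i=0$ for $i\notin I$. Finally let $\lambda_i=\E g(b_i)\ge0$.

\begin{lem}\label{chain}
We have $|I|\le s$ and $\sum_{i\in I}\binom ni\lambda_i\le\omega(I)$.
\end{lem}

\begin{proof}
The sets $B(x_{i+1})\setminus B(x_i)$, for $i\in I$ with $i<n$, are nonempty by (P2). They are disjoint subsets of $B([n])$ by (P1). If $n\in I$, then $|B([n])|\le s-1$ by (P2). So $b$ is always a profile with support $I$. It follows that $|I|\le s$ and $\omega(b)\le\omega(I)$, and we take expectations.
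\end{proof}

\begin{lem}\label{onelayer}
Let $2\le t\le n/3$, and let $i\in I$ satisfy $n/3\le i\le2n/3$. Then
\[
H(X_i\mid X_{<i})\le\binom ni\left(\lambda_i+s\Big(\frac{3t}n\Big)^t+e^{s-n/(24t)}\right).
\]
\end{lem}

\begin{proof}
Call two $(i+1)$-sets $y,y'$ \emph{adjacent} if $|y\cap y'|=i$. Permutations of $[n]$ act transitively on ordered adjacent pairs. So
\[
\varepsilon=\mathbb P\big(B(y)\ne B(y')\big)
\]
is the same for all such pairs, and $\mathbb P(B(y)\not\subseteq B(y'))\ge\varepsilon/2$.

Let $w$ be a set of size $i+t\le n$. Let $X_w$ be the restriction of $X$ to the $i$-subsets of $w$, and let $B_w$ list the palettes of the $(i+1)$-subsets of $w$. Put $\delta=3t/n\le1$. The numbers of $i$-subsets and of $(i+1)$-subsets of $w$ are respectively
\[
\beta=\binom{i+t}t\ge\Big(\frac it\Big)^t\ge\delta^{-t}
\qquad\text{and}\qquad
\frac{t}{i+1}\,\beta\le\delta\beta.
\]
Every $i$-set lies in the same number of $(i+t)$-sets, and by symmetry $H(X_w\mid X_{<i})$ does not depend on $w$. Shearer's inequality therefore gives
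\begin{equation}\label{shearer}
H(X_i\mid X_{<i})\le\frac1\beta\binom niH(X_w\mid X_{<i}).
\end{equation}
Moreover,
\begin{equation}\label{split}
H(X_w\mid X_{<i})\le H(B_w)+\sum_{x\subset w,\ |x|=i}H\big(X(x)\mid B_w,X_{<i}\big).
\end{equation}

We first bound $H(B_w)$. The $(i+1)$-subsets of $w$ form a connected graph under adjacency, so we can order them so that each one after the first is adjacent to an earlier one. The first palette has entropy at most $s$. Applying Fano's inequality to each of the others gives
\begin{equation}\label{cost}
H(B_w)\le s+\delta\beta\,\varepsilon\big(\log(1/\varepsilon)+1+s\big).
\end{equation}

Next fix an $i$-set $x\subset w$. Since $t\ge2$, there are two distinct $(i+1)$-sets $y,y'$ with $x\subset y,y'\subset w$, and they are adjacent. By (P2), the label of $x$ lies in
\[
D=\big(B(y)\cap B(y')\big)\setminus B(x).
\]
By (P3), $D$ is determined by $B_w$ and $X_{<i}$. Given these, $X(x)$ has at most $\min(|D|,r)$ possible values. Hence $H(X(x)\mid B_w,X_{<i})\le\E g(|D|)$ by \eqref{gprops}.

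We always have $\emptyset\ne D\subseteq B(y)\setminus B(x)$. If $B(y)\not\subseteq B(y')$, then this inclusion is strict, because $B(x)\subseteq B(y')$. By symmetry $|B(y)\setminus B(x)|$ has the same distribution as $b_i$. So the second part of \eqref{gprops} gives
\begin{equation}\label{loss}
H\big(X(x)\mid B_w,X_{<i}\big)\le\lambda_i-\frac14\,\mathbb P\big(B(y)\not\subseteq B(y')\big)\le\lambda_i-\frac\varepsilon8.
\end{equation}

Combining \eqref{shearer}--\eqref{loss}, we obtain
\[
\binom ni^{-1}H(X_i\mid X_{<i})\le\lambda_i+s\delta^t+\delta\varepsilon\left(\log\frac1\varepsilon+1+s-\frac1{8\delta}\right).
\]
For every real $K$, the maximum of $\varepsilon(\log(1/\varepsilon)+K)$ over $\varepsilon\ge0$ is $e^{K-1}$. So, whatever the value of $\varepsilon$, the last term is at most $\delta e^{s-1/(8\delta)}\le e^{s-n/(24t)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{entropy}]
By the chain rule,
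\[
\log c_{r,k}(L_I)=H(X)=\sum_{i\in I}H(X_i\mid X_{<i}).
\]
By Hoeffding's inequality, the number of sets whose size is outside $[n/3,2n/3]$ is at most $2e^{-n/18}2^n\le2(n+1)e^{-n/18}N$. The colour of each has entropy at most $\log r\le s$. These layers therefore contribute at most $2s(n+1)e^{-n/18}N$ to the sum.

There are at most $s$ other layers in $I$, and Lemma~\ref{onelayer} applies to each of them. Since all $\lambda_i$ are non-negative, we conclude that
\[
H(X)\le\sum_{i\in I}\binom ni\lambda_i+\eta(t)N.
\]
Lemma~\ref{chain} bounds the sum on the right by $\omega(I)$, which completes the proof.
\end{proof}

\end{document}
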